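\documentclass[11pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Zero-free sectors for Schur and dual Grothendieck polynomials]
{Zero-free sectors for Schur and dual Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lee--Yang type theorem for skew Schur polynomials. They do not vanish when all variables lie in a sector whose aperture depends only on the lengths of the straight segments in the boundary of the shape, and not on its size or on the number of variables. We also give zero-free sectors for dual Grothendieck polynomials. As consequences we obtain a sharp higher-order version of Mal\'o's theorem and a Berry--Esseen bound for random skew tableaux.
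\end{abstract}

\maketitle

\section{Introduction}
Skew Schur polynomials and their $K$-theoretic relatives, the \emph{dual Grothendieck polynomials} \cite{lp}, are partition functions. The former count lozenge tilings of a strip with two prescribed boundaries, and the latter give the law of last passage percolation \cite{yel}. Amanov and Yeliussizov \cite{ay} and Kim \cite{kim} proved Jacobi--Trudi formulas for skew dual Grothendieck polynomials, and one motivation in \cite{ay} was to have a tool for analysing such models.

Since the work of Lee and Yang \cite{ly}, a basic question about any partition function is where its complex zeros lie. A zero-free region that does not shrink as the system grows excludes phase transitions and forces Gaussian fluctuations. For a skew Schur polynomial $s_{\lambda/\mu}$, positivity of the coefficients only shows that there are no zeros when the variables lie in a sector of aperture $\pi/|\lambda/\mu|$.

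In this paper we use Jacobi--Trudi determinants to find zero-free sectors that do not shrink. By the \emph{runs} of $\lambda/\mu$ we mean the numbers
$$
\lambda_k-\lambda_{k+1}\quad (k\ge 1)\qquad\text{and}\qquad \mu'_j-\mu'_{j+1}\quad (1\le j<\lambda_1).
$$
They are the lengths of the horizontal segments of the outer boundary and of the vertical segments of the inner boundary. Our main result is the following.

\begin{theorem}[Lee--Yang theorem for skew Schur polynomials]\label{main}
Let $\lambda/\mu$ be a nonempty skew shape whose columns have at most $n$ boxes, and let $R$ be its largest run. Then $s_{\lambda/\mu}(x_1,\ldots,x_n)\ne0$ whenever $x_1,\ldots,x_n$ lie in an open sector of aperture
$$
\text{\rm (i)}\quad \frac{\pi}{R+1}\qquad\text{or}\qquad \text{\rm (ii)}\quad \frac{2\pi}{\lambda_1+\mu'_1+1}.
$$
\end{theorem}

For every straight shape with fewer than $n$ rows, bound (i) is optimal up to a factor of $2$, and bound (ii) is optimal for rectangles (Remark~\ref{sharp}).

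The theorem extends several classical facts. For a single column it says that $e_k$ has no zeros when the variables lie in an open half-plane, which follows from the Gauss--Lucas theorem. Schoenberg \cite{sch55} proved that $s_{\lambda/\mu}(\mathbf{x})\ge 0$ if $\lambda_1\le L$, all $|\arg x_a|\le\pi/(L+1)$, and the multiset $\mathbf{x}$ is \emph{closed under conjugation}. For straight shapes, (ii) shows that the interior of his sector is zero-free for arbitrary complex variables. In that case the problem amounts to counting the zeros of a sparse polynomial in a sector, and so it is close to the sector versions of Descartes' rule due to Obreschkoff \cite{obr} and Schoenberg \cite{sch36}. Such counts do not apply to skew shapes. We also note that normalized skew Schur polynomials are Lorentzian \cite{hmms, zhang}, but this property does not by itself give a zero-free sector. See \cite{aasv} for algorithmic uses of zero-free sectors.

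We also find a zero-free sector for dual Grothendieck polynomials of all straight shapes, and of skew shapes having a full row (Theorem~\ref{groth}). This result is weaker than Theorem~\ref{main}, since its aperture is inversely proportional to the perimeter of the shape. The closest earlier work that we know is Karp's zero-free sector for Wronskians of totally nonnegative spaces of polynomials \cite{karp2}, and like him we use the Gantmacher--Krein theorem. For rectangles we get the exact aperture, which gives a sharp extension of Mal\'o's theorem \cite{malo} to the distribution function of last passage percolation (Corollary~\ref{malo}). Limit theorems are derived in Sec.~\ref{limit}.

The usual proofs that a Jacobi--Trudi determinant is nonzero rely on positive weights, through lattice paths or through sign changes. With complex weights, the natural substitute for the number of sign changes accumulates an error as large as the whole system. The main idea of our proof is to use the symmetry of Schur polynomials. We insert the variables twice, in increasing and in decreasing order of their arguments, and add the two estimates. The large error terms then cancel exactly.

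\section{Preliminaries}
We follow \cite{mac} for partitions and symmetric functions. In particular, $\lambda'$ is the conjugate of $\lambda$, and $e_k=0$ for $k<0$. For a skew shape $\lambda/\mu$ we always write
$$
L:=\lambda_1,\qquad a_i:=\lambda'_i-i,\qquad b_i:=\mu'_i-i\qquad (1\le i\le L).
$$
The sequences $(a_i)$ and $(b_i)$ are strictly decreasing. The dual Jacobi--Trudi formula reads
\begin{equation}\label{jt}
s_{\lambda/\mu}(\mathbf{x})=\det\left[e_{a_i-b_j}(\mathbf{x})\right]_{1\le i,j\le L}.
\end{equation}
The polynomial $s_{\lambda/\mu}(x_1,\ldots,x_n)$ is nonzero if all columns of $\lambda/\mu$ have at most $n$ boxes.

\begin{definition}[\cite{lp, ggl}]
The \emph{refined dual Grothendieck polynomial} is
$$
g_{\lambda/\mu}(\mathbf{t};\mathbf{x}):=\sum_T\prod_{i}x_i^{c_i(T)}\prod_k t_k^{d_k(T)}.
$$
Here $T$ ranges over the fillings of $\lambda/\mu$ by positive integers that weakly increase in rows and columns, $c_i(T)$ counts the columns in which $i$ occurs, and $d_k(T)$ counts the boxes of row $k$ whose entry is repeated in the box below.
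\end{definition}

The determinantal formula of \cite{ay, kim} is
\begin{equation}\label{gjt}
g_{\lambda/\mu}(\mathbf{t};\mathbf{x})=\det\left[e_{a_i-b_j}(t_{\mu'_j+1},\ldots,t_{\lambda'_i-1},\mathbf{x})\right]_{1\le i,j\le L}.
\end{equation}

For $0<\varphi\le\pi$, let $S_\varphi:=\{z\ne0: |\arg z|<\varphi/2\}$. An \emph{open sector of aperture $\varphi$} is a rotation of $S_\varphi$ about the origin. Throughout, $\alpha:=\varphi/2$.

We use Hurwitz's theorem in the following form: a locally uniform limit of zero-free holomorphic functions on $S_\varphi^n$ is zero-free or identically zero. In particular, if a polynomial $F$ has no zeros in $S_\varphi^N$ and $F(x_1,\ldots,x_n,0,\ldots,0)\not\equiv0$, then the latter has no zeros in $S_\varphi^n$. So in all nonvanishing statements below \emph{we may assume that the number of variables is as large as we like}.

Let $\|\psi\|$ be the distance from $\psi\in\mathbb{R}$ to $2\pi\mathbb{Z}$. The three pairwise distances between three points of a circle satisfy the triangle inequality, and their sum is at most $2\pi$. Hence
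\begin{equation}\label{circle}
\|2\beta\|\ \le\ \|\psi-\beta\|+\|\psi+\beta\|\ \le\ 2\pi-\|2\beta\|\qquad(\psi,\beta\in\mathbb{R}).
\end{equation}

\section{Proof of Theorem~\ref{main}}
\subsection{Refined version}
Fix $0<\varphi\le\pi$. For integers $s\ge1$ put
$$
\varepsilon(s):=s\varphi-\|s\varphi\|.
$$
This function is nondecreasing and vanishes when $s\varphi\le\pi$. It also satisfies
\begin{equation}\label{subadd}
\varepsilon(s+s')\le(s+s')\varphi\le\varepsilon(s)+\varepsilon(s')+2\pi.
\end{equation}
Define the \emph{excess} of a shape by
$$
E_\varphi(\lambda/\mu):=\sum_{k\ge1}\varepsilon(\lambda_k-\lambda_{k+1}+1)+\sum_{j=1}^{L-1}\varepsilon(\mu'_j-\mu'_{j+1}+1).
$$

\begin{theorem}\label{refined}
Suppose that the columns of $\lambda/\mu$ have at most $n$ boxes and that $E_\varphi(\lambda/\mu)<2\pi$. Then $s_{\lambda/\mu}(x_1,\ldots,x_n)$ has no zeros in $S_\varphi^n$.
\end{theorem}

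Let us check that this implies Theorem~\ref{main}. By homogeneity we may rotate the sector. For $\varphi=\pi/(R+1)$ the excess is zero, which gives (i).

For (ii), put $M=\lambda_1+\mu'_1$, so that the runs sum to at most $M$. Finitely many points of an open sector lie in a narrower one, so it suffices to treat $\varphi<2\pi/(M+1)$. For each run $r$ we then have $\varepsilon(r+1)=2\max\{(r+1)\varphi-\pi,0\}$. If exactly $k\ge1$ of these terms are positive, then
$$
E_\varphi\le2\big((M+k)\varphi-k\pi\big)\le2\big((M+1)\varphi-\pi\big)<2\pi.
$$
If none is positive, the excess is zero.

\subsection{Proof overview}
A zero of the determinant \eqref{jt} produces a Laurent polynomial $Q$ with at most $L$ terms such that $Q\cdot\prod_a(1+x_aw)$ has $L$ vanishing coefficients. We measure oscillation by the total variation of the arguments of the coefficients (subsec.~\ref{variation}), and bound its growth under this multiplication in two ways (subsec.~\ref{sweeps}). After a small perturbation (subsec.~\ref{perturb}), the $L$ vanishing coefficients create more oscillation than the two bounds together allow (subsec.~\ref{final}).

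\subsection{Variation of the argument}\label{variation}
For a finite real sequence $c$, let $\var(c)$ be its number of sign changes, ignoring zeros. For $\rho>0$ we have
\begin{equation}\label{vd}
\var\big((c_k+\rho c_{k-1})_k\big)\le\var\big((c_k)_k\big).
\end{equation}
Indeed, pad $c$ with zeros and insert $c_k+\rho c_{k-1}$ between $c_{k-1}$ and $c_k$. This creates no sign change, and deleting the old terms afterwards creates none either.

\begin{definition}
Let $f=\sum_kf_kw^k$ be a nonzero complex Laurent polynomial whose nonzero coefficients have indices $k_0<\cdots<k_p$. Put $\spn(f):=k_p-k_0$. For $\theta\in\mathbb{R}$, put
$$
V_\theta(f):=\sum_{l=1}^p\big\|\arg f_{k_l}-\arg f_{k_{l-1}}-(k_l-k_{l-1})\theta\big\|.
$$
\end{definition}

For nonzero $z,z'\in\mathbb{C}$, the set of $\psi\in[0,\pi)$ for which $\re(e^{i\psi}z)$ and $\re(e^{i\psi}z')$ have opposite signs has measure $\|\arg z-\arg z'\|$. This gives the classical averaging formula
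\begin{equation}\label{crofton}
V_\theta(f)=\int_0^\pi\var\big((\re(e^{i\psi}e^{-ik\theta}f_k))_k\big)\,d\psi.
\end{equation}

\begin{lemma}\label{basic}
The following properties hold:

(i) If $u\ne0$ and $\arg u=\theta$, then $V_\theta((1+uw)f)\le V_\theta(f)$.

(ii) $|V_\theta(f)-V_{\theta'}(f)|\le|\theta-\theta'|\cdot\spn(f)$ for all $\theta,\theta'$.
\end{lemma}
\begin{proof}
Let $\tilde f_k=e^{-ik\theta}f_k$. Multiplication by $1+uw$ replaces $\tilde f_k$ with $\tilde f_k+|u|\tilde f_{k-1}$. So (i) follows from \eqref{vd} and \eqref{crofton}. Part (ii) is the triangle inequality applied to each term of the definition.
\end{proof}

\subsection{Two sweeps through the sector}\label{sweeps}
Let $\Omega_n$ be the set of polynomials
$$
P(w)=c\prod_{a=1}^n(1+u_aw),\qquad c\ne0,\quad u_1,\ldots,u_n\in S_\varphi,
$$
and put $\Theta(P):=\sum_a\arg u_a$. Roots depend continuously on coefficients. Hence $\Omega_n$ is open in the space of polynomials of degree at most $n$, and $\Theta$ is continuous on it.

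\begin{lemma}\label{sweep}
Let $P\in\Omega_n$, and let $Q$ be a nonzero Laurent polynomial with $\spn(Q)=D$. Then
\begin{align*}
V_{\alpha}(PQ)&\le V_{-\alpha}(Q)+\varphi D+n\alpha-\Theta(P),\\
V_{-\alpha}(PQ)&\le V_{\alpha}(Q)+\varphi D+n\alpha+\Theta(P).
\end{align*}
\end{lemma}
\begin{proof}
Number the factors so that the arguments $\theta_a=\arg u_a$ weakly increase, and set $\theta_0=-\alpha$ and $\theta_{n+1}=\alpha$. Let $f^{(a)}=Q\prod_{l\le a}(1+u_lw)$, so that $\spn(f^{(a)})=D+a$. By Lemma~\ref{basic},
\begin{align*}
V_{\theta_a}(f^{(a)})&\le V_{\theta_a}(f^{(a-1)}) &&(1\le a\le n),\\
V_{\theta_{a+1}}(f^{(a)})&\le V_{\theta_a}(f^{(a)})+(D+a)(\theta_{a+1}-\theta_a) &&(0\le a\le n).
\end{align*}
Chaining these inequalities gives the first claim, because
$$
\sum_{a=0}^n(D+a)(\theta_{a+1}-\theta_a)=2\alpha D+n\alpha-\Theta(P).
$$
The second claim follows in the same way, with the factors inserted in the opposite order.
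\end{proof}

\subsection{Perturbations}\label{perturb}
The quantity $V_\theta$ ignores vanishing coefficients. The next lemma lets us give them any arguments we like.

\begin{lemma}\label{move}
Let $Q$ be a nonzero Laurent polynomial with lowest exponent $b$ and span $D$. Let $P\in\Omega_n$, and let $I$ be a set of integers in $[b,b+n-D]$.

(i) If the coefficients $(PQ)_k$, $k\in I$, are changed by sufficiently small amounts, then the new values are attained by a polynomial in $\Omega_n$ which tends to $P$ as the changes tend to zero.

(ii) There are polynomials $\tilde P\in\Omega_n$, arbitrarily close to $P$, such that $(\tilde PQ)_k=(PQ)_k$ for $k\in I$, and $(\tilde PQ)_k\ne0$ for all other $k\in[b,b+D+n]$.
\end{lemma}
\begin{proof}
Since $Q_b\ne0$, the linear map $P\mapsto((PQ)_k)_{b\le k\le b+n}$ on polynomials of degree at most $n$ is triangular and invertible. As $\Omega_n$ is open, this proves (i).

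For (ii), let $U$ be the space of polynomials $\Pi$ of degree at most $n$ such that $(\Pi Q)_k=0$ for all $k\in I$. It suffices to show that, for each $k\in[b,b+D+n]\setminus I$, the functional $\Pi\mapsto(\Pi Q)_k$ is nonzero on $U$. We can then add to $P$ a small generic element of $U$.

For $k\le b+n$ this follows from the invertibility above. For $k>b+n$ take $\Pi=w^{k-b-D}$. Then $\Pi Q$ has highest exponent $k$ and lowest exponent $k-D>b+n-D$. Hence $\Pi\in U$ and $(\Pi Q)_k\ne0$.
\end{proof}

\subsection{Final step: the proof of Theorem~\ref{refined}}\label{final}
We use induction on $L$, the case $L=0$ being trivial. We may assume that $n>a_1+b_1-2b_L$.

Suppose that $s_{\lambda/\mu}(\mathbf{x})=0$ for some $\mathbf{x}\in S_\varphi^n$. By \eqref{jt} there is a nonzero vector $(q_1,\ldots,q_L)$ such that $\sum_je_{a_i-b_j}(\mathbf{x})q_j=0$ for all $i$. The upper left $(L-1)\times(L-1)$ minor is the Schur polynomial of the shape obtained by deleting column $L$. This deletion does not increase the excess, so the minor is nonzero by induction. Therefore $q_L\ne0$. It follows that $a_L>b_L$, since for $a_L=b_L$ the last equation would read $q_L=0$.

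Set
$$
P=\prod_{a=1}^n(1+x_aw),\qquad Q=\sum_{j=1}^Lq_jw^{b_j},\qquad I=\{a_1,\ldots,a_L\}.
$$
Then $Q$ has lowest exponent $b=b_L$ and span $D\le b_1-b_L$. We have $(PQ)_k=0$ for $k\in I$, and $b<k<b+n-D$ for every $k\in I$. By Lemma~\ref{move}(ii) we may replace $P$ with another element of $\Omega_n$, so that the coefficients of $F:=PQ$ with indices in $[b,b+D+n]$ vanish \emph{exactly} on $I$.

\smallskip
\noindent\emph{An upper bound for $Q$.}
Consider two consecutive nonzero terms of $Q$, and let $G$ be the difference of their exponents. By \eqref{circle} with $\beta=G\alpha$, this pair contributes at most
$$
2\pi-\|G\varphi\|=2\pi+\varepsilon(G)-G\varphi
$$
to $V_\alpha(Q)+V_{-\alpha}(Q)$. The number $G$ is a sum of consecutive differences $b_j-b_{j+1}=\mu'_j-\mu'_{j+1}+1$. By \eqref{subadd}, $2\pi+\varepsilon(G)$ is at most the sum of the numbers $2\pi+\varepsilon(b_j-b_{j+1})$ over these $j$. The numbers $G$ add up to $D$, and so
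\begin{equation}\label{upper}
V_\alpha(Q)+V_{-\alpha}(Q)\le2\pi(L-1)-\varphi D+\sum_{j=1}^{L-1}\varepsilon(\mu'_j-\mu'_{j+1}+1).
\end{equation}

\smallskip
\noindent\emph{A lower bound for the product.}
Split $I$ into maximal blocks of consecutive integers. The lengths of the blocks are the nonzero numbers among the $\lambda_k-\lambda_{k+1}$. For a block $\{p+1,\ldots,p+r\}$, both $F_p$ and $F_{p+r+1}$ are nonzero.

For small $\delta>0$ and each choice of sign, Lemma~\ref{move}(i) gives a polynomial $P_\pm^\delta\in\Omega_n$ such that, on every block,
$$
(P^\delta_\pm Q)_{p+s}=\delta\, F_p\, e^{is(\pi\pm\alpha)}\qquad(1\le s\le r).
$$
Moreover $P^\delta_\pm\to P$ as $\delta\to0$. Let
$$
v_\pm:=\lim_{\delta\to0}V_{\pm\alpha}(P_\pm^\delta Q).
$$
Each limit is a sum over the $D+n$ pairs of neighbouring indices, and these pairs are of two kinds.

(1) A pair $(k,k+1)$ disjoint from $I$ contributes $\|\psi\mp\alpha\|$ to $v_\pm$, where $\psi=\arg(F_{k+1}/F_k)$. By \eqref{circle}, it contributes at least $\varphi$ to $v_++v_-$.

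(2) A block $\{p+1,\ldots,p+r\}$ meets $r+1$ pairs. The first $r$ of them contribute $\pi$ each to $v_\pm$. The last one contributes $\|\psi-r\pi\mp(r+1)\alpha\|$, where $\psi=\arg(F_{p+r+1}/F_p)$. By \eqref{circle}, these pairs contribute at least
$$
2\pi r+\|(r+1)\varphi\|=2\pi r+(r+1)\varphi-\varepsilon(r+1)
$$
to $v_++v_-$.

The lengths of the blocks sum to $L$. Hence
\begin{equation}\label{lower}
v_++v_-\ge2\pi L+\varphi(D+n)-\sum_{k\ge1}\varepsilon(\lambda_k-\lambda_{k+1}+1).
\end{equation}

\smallskip
\noindent\emph{Comparison.}
Apply the first inequality of Lemma~\ref{sweep} to $P_+^\delta$ and the second to $P_-^\delta$. Add them and let $\delta\to0$. The terms with $\Theta$ cancel by continuity, and we get
$$
v_++v_-\le V_\alpha(Q)+V_{-\alpha}(Q)+\varphi(2D+n).
$$
Now substitute \eqref{upper} and \eqref{lower}. The term $\varphi(D+n)$ appears on both sides, and what remains is $2\pi\le E_\varphi(\lambda/\mu)$. This contradicts the hypothesis and completes the proof. \qed

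\begin{example}
Let $\mu'_j=L-j$ and $\lambda'_j=L-j+h$ for $1\le j\le L$. This is a parallelogram with $L$ columns of height $h$, and $R=1$. So $s_{\lambda/\mu}(x_1,\ldots,x_n)$ has no zeros in an open quadrant, for all $L$ and all $n\ge h$.
\end{example}

\begin{remark}[Sharpness]\label{sharp}
Let $\lambda$ be a straight shape with fewer than $n$ rows, and suppose that $s_\lambda$ has no zeros in $S_\varphi^n$. The coefficient of the highest power of $x_1$ in $s_\lambda$ is $s_{(\lambda_2,\ldots,\lambda_n)}$. The coefficient of the lowest power of $x_n$ is $s_{(\lambda_1,\ldots,\lambda_{n-1})}$. By Hurwitz's theorem both are zero-free as well. Repeating this, we find that for $k<n$ and $r=\lambda_k-\lambda_{k+1}$ the polynomial
$$
s_{(\lambda_k,\lambda_{k+1})}(x,y)=(xy)^{\lambda_{k+1}}\,\frac{x^{r+1}-y^{r+1}}{x-y}
$$
has no zeros in $S_\varphi^2$. Hence $\varphi\le2\pi/(r+1)$. So the largest zero-free aperture lies between $\pi/(R+1)$ and $2\pi/(R+1)$, and for a rectangle it equals $2\pi/(\lambda_1+1)$.
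\end{remark}

\section{Dual Grothendieck polynomials}
A row of $\lambda/\mu$ is \emph{full} if it has $L=\lambda_1$ boxes. Every nonempty straight shape has a full row.

\begin{theorem}\label{groth}
Suppose that $\lambda/\mu$ has a full row, and let $r$ be the number of its nonempty rows that are not full. Let $\mathbf{t}$ be positive real parameters, let $n\ge1$, and put $\varphi=\pi/(2L+r)$. Then $g_{\lambda/\mu}(\mathbf{t};x_1,\ldots,x_n)$ has no zeros in $S_\varphi^n$.
\end{theorem}

We need two facts about sign changes. The first is due to Gantmacher and Krein \cite[Ch.~V]{gk}; see \cite[Thm.~1.1]{karp1} for this formulation. Let $H\subset\mathbb{R}^M$ be a subspace of dimension $L$. If $\var(v)\le L-1$ for all $v\in H$, then $H$ is totally nonnegative, that is, its nonzero Pl\"ucker coordinates have the same sign. If $H$ is totally positive, that is, all its Pl\"ucker coordinates are nonzero and have the same sign, then $\var(v)\ge L$ for every nonzero $v\in H^\perp$. We also use that every totally nonnegative subspace is a limit of totally positive ones \cite[\S17]{post}. The second fact is elementary.

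\begin{lemma}\label{horner}
Let $c_1<\cdots<c_L$ be integers. For $i<L$, let $\Pi_i$ be a product of $c_{i+1}-c_i-1$ factors of the form $1+tw$ with $t>0$. Then the Laurent polynomials $w^{c_i}\Pi_i\cdots\Pi_{L-1}$, $1\le i\le L$, are linearly independent, and their exponents lie in $[c_1,c_L]$. The coefficient sequence of any real linear combination of them has at most $L-1$ sign changes.
\end{lemma}
\begin{proof}
The lowest exponents are distinct, which gives independence. A linear combination with coefficients $\gamma_i$ equals $f^{(L)}$, where
$$
f^{(1)}=\gamma_1w^{c_1},\qquad f^{(i+1)}=f^{(i)}\Pi_i+\gamma_{i+1}w^{c_{i+1}}.
$$
By induction, the exponents of $f^{(i)}\Pi_i$ are less than $c_{i+1}$. Multiplication by $\Pi_i$ adds no sign change by \eqref{vd}, and the new top term adds at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groth}]
The existence of a full row means that $\mu'_1<\lambda'_L$, and then
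$$
r=(\lambda'_1-\lambda'_L)+(\mu'_1-\mu'_L).
$$
The polynomial $g_{\lambda/\mu}(\mathbf{t};x_1,\ldots,x_n)$ is not identically zero, so we may assume that $n$ is large. We use induction on $L$. For $\mathbf{x}\in S_\varphi^n$ put
\begin{gather*}
\xi_j=w^{b_j}\prod_{\mu'_j<k\le\mu'_1}(1+t_kw),\qquad
\eta_i=w^{-a_i}\prod_{\lambda'_L\le k<\lambda'_i}(1+t_kw),\\
P=\prod_{\mu'_1<k<\lambda'_L}(1+t_kw)\,\prod_{a=1}^n(1+x_aw).
\end{gather*}
Then $P\in\Omega_N$ for some $N\ge n$, and the $(i,j)$ entry of the matrix in \eqref{gjt} is the constant term of $\eta_iP\xi_j$. Lemma~\ref{horner} applies to the family $\xi_L,\ldots,\xi_1$ and to the family $\eta_1,\ldots,\eta_L$.

Suppose that the determinant vanishes. Let $(q_j)$ be a null vector, and put $Q=\sum_jq_j\xi_j$. Deleting the last column of the shape does not increase $r$. So the induction hypothesis gives $q_L\ne0$, as in subsec.~\ref{final}. Thus $Q$ has lowest exponent $b_L$ and span $D\le b_1-b_L$. By Lemma~\ref{horner} and \eqref{crofton} we have $V_0(Q)\le\pi(L-1)$. Then Lemma~\ref{basic}(ii) gives
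\begin{equation}\label{gupper}
V_\alpha(Q)+V_{-\alpha}(Q)\le2\pi(L-1)+\varphi D.
\end{equation}

Let $I=\{a_L,a_L+1,\ldots,a_1+1\}$ and $D'=a_1+1-a_L$, so that $|I|>L$. Let $H\subset\mathbb{R}^I$ be spanned by the vectors $((\eta_i)_{-k})_{k\in I}$, $1\le i\le L$. By Lemma~\ref{horner}, $H$ is totally nonnegative of dimension $L$. The null vector equations say that $\rho=((PQ)_k)_{k\in I}$ lies in $H^\perp\otimes\mathbb{C}$.

Choose a totally positive subspace $\tilde H$ close to $H$, and a vector $\tilde\rho\in\tilde H^\perp\otimes\mathbb{C}$ close to $\rho$. Since $\tilde H$ contains no coordinate vector, we may choose $\tilde\rho$ with no zero entries. By Lemma~\ref{move} there is $\tilde P\in\Omega_N$ such that $\tilde PQ$ has the coefficients $\tilde\rho$ on $I$, and has no zero coefficient in the range $[b_L,b_L+D+N]$.

For almost every $\psi$, the vector $\re(e^{i\psi}\tilde\rho)$ is a nonzero element of $\tilde H^\perp$, and so it has at least $L$ sign changes. Viewing $\tilde\rho$ as a Laurent polynomial, we get $V_0(\tilde\rho)\ge\pi L$. Hence
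$$
V_\alpha(\tilde\rho)+V_{-\alpha}(\tilde\rho)\ge2\pi L-\varphi D'.
$$
By \eqref{circle}, each of the remaining $D+N-D'$ pairs of neighbouring indices contributes at least $\varphi$ to $V_\alpha(\tilde PQ)+V_{-\alpha}(\tilde PQ)$. Adding the two inequalities of Lemma~\ref{sweep} and using \eqref{gupper}, we obtain
$$
2\pi L+\varphi(D+N-2D')\le V_\alpha(\tilde PQ)+V_{-\alpha}(\tilde PQ)\le2\pi(L-1)+\varphi(3D+N).
$$
This says that $\pi\le\varphi(D+D')$. But $D+D'\le2L+r-1$, which is a contradiction.
\end{proof}

\subsection{Rectangles and Mal\'o's theorem}
Comparing \eqref{jt} with \eqref{gjt} gives
$$
g_{(L^m)}(\mathbf{t};\mathbf{x})=s_{(L^m)}(t_1,\ldots,t_{m-1},\mathbf{x}).
$$
So for rectangles Theorem~\ref{main}(ii) gives the aperture $2\pi/(L+1)$, and the parameters $\mathbf{t}$ may also range over the sector. Here is a consequence.

\begin{corollary}\label{malo}
Let $L\ge1$, and let $x_1,\ldots,x_n,y_1,\ldots,y_m$ be positive. Then the polynomial
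$$
Z_L(z):=\sum_{\nu:\ \nu_1\le L}z^{|\nu|}s_\nu(\mathbf{x})s_\nu(\mathbf{y})
$$
has no zeros with $|\arg z|<2\pi/(L+1)$. The constant is best possible for every $L$.
\end{corollary}
\begin{proof}
For $\nu\subset(L^m)$ we have $s_{(L^m)/\nu}(y_1^{-1},\ldots,y_m^{-1})=(y_1\cdots y_m)^{-L}s_\nu(\mathbf{y})$. Hence, by the branching rule,
$$
Z_L(z)=(y_1\cdots y_m)^L\,s_{(L^m)}(zx_1,\ldots,zx_n,y_1^{-1},\ldots,y_m^{-1}).
$$
If $|\arg z|<2\pi/(L+1)$, then all the variables on the right lie in an open sector of aperture $2\pi/(L+1)$, and Theorem~\ref{main}(ii) applies. For $n=m=1$ and $x_1=y_1=1$ we get $Z_L=1+z+\cdots+z^L$, which shows sharpness.
\end{proof}

For $L=1$ the corollary says that $\sum_ke_k(\mathbf{x})e_k(\mathbf{y})z^k$ has only negative zeros. This is Mal\'o's theorem \cite{malo} on Hadamard products of polynomials with negative zeros.

\section{Limit theorems}\label{limit}
Fix positive $x_1,\ldots,x_n$, and let $T$ be a random semistandard tableau of a nonempty shape $\lambda/\mu$ with entries at most $n$. We choose $T$ with probability proportional to $\prod_ax_a^{m_a(T)}$, where $m_a(T)$ is the number of entries equal to $a$. For $\theta_1,\ldots,\theta_n\in[0,1]$ put
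$$
X:=\sum_{a=1}^n\theta_a\,m_a(T).
$$
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{clt}
Let $R$ be the largest run of $\lambda/\mu$.

(i) There is an absolute constant $C$ such that, if $X$ has standard deviation $\sigma>0$, then
$$
\sup_{v\in\mathbb{R}}\left|\mathbb{P}\left(\frac{X-\mathbb{E}X}{\sigma}\le v\right)-\Phi(v)\right|\le\frac{C(R+1)}{\sigma}.
$$

(ii) The free energy $\mathcal{F}(s):=|\lambda/\mu|^{-1}\log\mathbb{E}e^{sX}$ is holomorphic in the strip $|\im s|<\pi/(R+1)$. Along any sequence of shapes, weights and statistics with bounded runs, every pointwise limit of $\mathcal{F}$ on $\mathbb{R}$ is real-analytic.
\end{theorem}
\begin{proof}
(i) We use a theorem of Michelen and Sahasrabudhe \cite{ms}. It states that if the generating polynomial of a random variable with values in $\{0,\ldots,N\}$ has no zeros with $|\arg z|<\delta$, then the left-hand side above is $O(1/(\delta\sigma))$, with an absolute implied constant.

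Suppose first that $\theta_a=p_a/q$ with integers $0\le p_a\le q$. The generating polynomial of $qX$ is proportional to $s_{\lambda/\mu}(x_1z^{p_1},\ldots,x_nz^{p_n})$. By Theorem~\ref{main}(i), it has no zeros with $|\arg z|<\pi/(q(R+1))$. The standard deviation of $qX$ is $q\sigma$, so the factor $q$ cancels and the bound follows. For real $\theta_a$ we pass to the limit.

(ii) We have
$$
\mathbb{E}e^{sX}=\frac{s_{\lambda/\mu}(x_1e^{s\theta_1},\ldots,x_ne^{s\theta_n})}{s_{\lambda/\mu}(x_1,\ldots,x_n)},
$$
and this is nonzero in the strip by Theorem~\ref{main}(i). Since $0\le X\le|\lambda/\mu|$, we have $\re\mathcal{F}(s)\le|\re s|$, and also $\mathcal{F}(0)=0$. Holomorphic functions with these two properties on a fixed strip form a normal family, and the claim follows.
\end{proof}

Part (ii) says that a tiling of a strip whose boundaries have bounded runs has no phase transition in these external fields. Neither part assumes that the boundaries have a limit shape.

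\begin{remark}[Last passage percolation]
Consider an $n\times m$ array of independent geometric weights with parameters $x_iy_j<1$, and let $G$ be the last passage time between opposite corners. By the RSK correspondence (see \cite{joh}), the total weight of the array conditioned on $G\le L$ has generating function $Z_L(z)/Z_L(1)$. So by Corollary~\ref{malo} and \cite{ms}, it is within $O(L/\sigma)$ of a Gaussian in Kolmogorov distance, where $\sigma$ is its standard deviation.
\end{remark}

\begin{remark}[Open problems]
We leave two natural strengthenings open.

First, can the vertical runs of $\mu$ be dropped from Theorem~\ref{main}? In particular, is the aperture $2\pi/(\lambda_1+1)$ valid for all skew shapes? This would be the full complex analogue of Schoenberg's theorem. Our method loses too much when $Q$ has long gaps.

Second, we do not know whether Theorem~\ref{groth} holds for shapes without a full row, or with an aperture independent of the size of the shape. Each parameter $t_k$ in \eqref{gjt} enters only some rows and columns of the matrix, and so it cannot be moved through a sweep as the variables $x_a$ can.
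\end{remark}

\begin{thebibliography}{99}

\bibitem{aasv} Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D.~Vuong, Fractionally log-concave and sector-stable polynomials: counting planar matchings and more, Proc. 53rd ACM STOC (2021).

\bibitem{ay} A.~Amanov and D.~Yeliussizov, Determinantal formulas for dual Grothendieck polynomials, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{ggl} P.~Galashin, D.~Grinberg, and G.~Liu, Refined dual stable Grothendieck polynomials and generalized Bender--Knuth involutions, Electron. J. Combin. 23 (2016).

\bibitem{gk} F.~R.~Gantmacher and M.~G.~Krein, Oscillation matrices and kernels and small vibrations of mechanical systems, AMS Chelsea, 2002.

\bibitem{hmms} J.~Huh, J.~Matherne, K.~M\'esz\'aros, and A.~St.~Dizier, Logarithmic concavity of Schur and related polynomials, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{joh} K.~Johansson, Shape fluctuations and random matrices, Comm. Math. Phys. 209 (2000).

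\bibitem{karp1} S.~N.~Karp, Sign variation, the Grassmannian, and total positivity, J. Combin. Theory Ser. A 145 (2017).

\bibitem{karp2} S.~N.~Karp, Zero-free sector of the Wronski map on the totally nonnegative Grassmannian, arXiv:2508.18478.

\bibitem{kim} J.~S.~Kim, Jacobi--Trudi formula for refined dual stable Grothendieck polynomials, J. Combin. Theory Ser. A 180 (2021).

\bibitem{lp} T.~Lam and P.~Pylyavskyy, Combinatorial Hopf algebras and $K$-homology of Grassmannians, Int. Math. Res. Not. (2007).

\bibitem{ly} T.~D.~Lee and C.~N.~Yang, Statistical theory of equations of state and phase transitions II, Phys. Rev. 87 (1952).

\bibitem{mac} I.~G.~Macdonald, Symmetric functions and Hall polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{malo} E.~Mal\'o, Note sur les \'equations alg\'ebriques dont toutes les racines sont r\'eelles, J. Math. Sp\'eciales 4 (1895).

\bibitem{ms} M.~Michelen and J.~Sahasrabudhe, Central limit theorems and the geometry of polynomials, arXiv:1908.09020.

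\bibitem{obr} N.~Obreschkoff, Verteilung und Berechnung der Nullstellen reeller Polynome, Deutscher Verlag der Wissenschaften, 1963.

\bibitem{post} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\bibitem{sch36} I.~J.~Schoenberg, Extensions of theorems of Descartes and Laguerre to the complex domain, Duke Math. J. 2 (1936).

\bibitem{sch55} I.~J.~Schoenberg, On the zeros of the generating functions of multiply positive sequences and functions, Ann. of Math. 62 (1955).

\bibitem{yel} D.~Yeliussizov, Dual Grothendieck polynomials via last-passage percolation, C. R. Math. Acad. Sci. Paris 358 (2020).

\bibitem{zhang} P.~B.~Zhang, Normalized skew Schur polynomials are Lorentzian, arXiv:2608.12266.

\end{thebibliography}

\end{document}
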